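\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oH}{\overline{\mathcal H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\Res}{Res}

\title[Log-concavity of Hurwitz numbers]{Log-concavity of Hurwitz numbers, residues, and a volume formula of ELSV type}
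\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hurwitz numbers with polynomial weights are the coefficients of Lorentzian polynomials, in every genus and for every ramification profile. First, we use the residues of meromorphic differentials to construct base point free divisors on a variety lying over the Hurwitz space. Then we show that the generating polynomial of the Hurwitz numbers is the volume polynomial of these divisors with respect to the top Chern class of a nef bundle, and we apply the Hodge-Riemann relations. It follows that the number of maps of given genus and size is log-concave in the number of vertices. The same holds for dessins d'enfant with given face degrees, as predicted by a real-rootedness conjecture of Coulter, Do and Moskovsky. The theorem is valid for each connected component of a Hurwitz space, over any base curve and with any number of fixed profiles.
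\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hurwitz number $h_{g,\mu}(k_1,\dots,k_r)$ counts connected genus $g$ coverings of the sphere of degree $d=|\mu|$ that have profile $\mu$ over infinity, have exactly $d-k_i$ points over the $i$-th of $r$ other fixed points, and are unramified elsewhere. A covering $f$ is counted with the weight $1/|\Aut f|$. By the Riemann-Hurwitz formula, the sum of the $k_i$ equals $m=2g-2+d+\ell(\mu)$, so these numbers form a homogeneous polynomial
\begin{equation}\label{eq:H}
H_{g,\mu}(u_1,\dots,u_r)=\sum_{k_1+\dots+k_r=m}h_{g,\mu}(k_1,\dots,k_r)\,u_1^{k_1}\cdots u_r^{k_r}.
\end{equation}

This polynomial is the weighted Hurwitz number with the weight $\prod_i(1+u_iz)$ in the sense of~\cite{GH}, and it contains several classical enumerations~\cite{LZ}. For general $r$ it counts constellations. For $r=2$ it counts dessins d'enfant by their black and white vertices. For $r=2$ and $\mu=(2,\dots,2)$ it counts maps by their vertices and faces. Finally, $h^\circ_{g,\mu}=|\Aut\mu|\,h_{g,\mu}(1,\dots,1)$ is the simple Hurwitz number, given by the ELSV formula~\cite{ELSV}:
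\begin{equation}\label{eq:ELSV}
h^\circ_{g,\mu}=m!\prod_{i=1}^{\ell(\mu)}\frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\oM_{g,\ell(\mu)}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i}(1-\mu_i\psi_i)} .
\end{equation}

The dependence of Hurwitz numbers on $\mu$ is by now well understood. Dunin-Barkowski, Kazarian, Orantin, Shadrin and Spitz~\cite{DKOSS} proved the quasi-polynomiality of $h^\circ_{g,\mu}$ directly, and deduced from it first the topological recursion and then~\eqref{eq:ELSV}. The recursion has since been established for all the polynomials~\eqref{eq:H}, see~\cite{ACEH,BDKS}, and analogues of~\eqref{eq:ELSV} have been found for various weights, for instance in~\cite{ALS,ABDKS}.

Much less is known about the dependence on $k_1,\dots,k_r$. On the basis of extensive computations, Coulter, Do and Moskovsky conjectured that $H_{g,\mu}(t,1)$ has only real roots~\cite[Section~4]{CDM}. They made the same conjecture for a deformation of monotone Hurwitz numbers, and that one was recently proved in genus zero~\cite{Z}. Real-rootedness would imply that the coefficients of $H_{g,\mu}(t,1)$ are log-concave. We know of no earlier proof of this in arbitrary genus, even for maps. Since the work of Huh~\cite{Huh}, a standard way to prove such an inequality has been to identify the numbers with intersection numbers of nef classes on an irreducible variety. This works for integrals of monomials in $\psi$-, $\kappa$- and $\lambda$-classes~\cite{Has}. It does not apply directly to formulas like~\eqref{eq:ELSV}, which are alternating sums of such integrals.

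This leaves three questions. Is there a formula of ELSV type for $H_{g,\mu}$ in which all classes are nef, and $u_1,\dots,u_r$ are the coefficients of a divisor? Are the numbers $h_{g,\mu}(k)$ log-concave in every genus? And if so, is this tied to the integrable structure of the problem, or does it survive when one fixes more profiles or changes the base curve?

We answer these questions as follows. In Theorem~\ref{th:volume} we construct a smooth irreducible projective variety $W$, a nef vector bundle $\cQ$ and base point free divisor classes $\Xi_i$ on it, such that
\begin{equation}\label{eq:introvol}
H_{g,\mu}(u_1,\dots,u_r)=\frac1{\delta\, m!}\int_W c_{\rm top}(\cQ)\,(u_1\Xi_1+\dots+u_r\Xi_r)^m
\end{equation}
for a positive integer $\delta$. In Theorem~\ref{th:main} we deduce that $H_{g,\mu}$ is \emph{Lorentzian} in the sense of Br\"and\'en and Huh~\cite{BH}. In particular, if $k_i,k_j\ge1$ and $i\ne j$, then
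\begin{equation}\label{eq:introineq}
h_{g,\mu}(k)^2\ \ge\ \Bigl(1+\frac1{k_i}\Bigr)\Bigl(1+\frac1{k_j}\Bigr)\,
h_{g,\mu}(k+e_i-e_j)\,h_{g,\mu}(k-e_i+e_j),
\end{equation}
where $e_1,\dots,e_r$ are the coordinate vectors. Integrability is not used. Both theorems hold for every connected component of a Hurwitz space, over any base curve and with any number of fixed profiles.

For $r=2$, the inequalities~\eqref{eq:introineq} are Newton's inequalities for a binary form of degree $m$. They are weaker than real-rootedness, which we do not prove. Monotone weights are not treated here either.

Section~\ref{sec:hurwitz} describes the Hurwitz spaces and their degenerations, with the help of stable maps, as in~\cite{FP}. Section~\ref{sec:volume} contains the main new construction and the proof of~\eqref{eq:introvol}. The divisors $\Xi_i$ arise there from prescribing the residues of a differential at the points of a fiber of the covering. In Section~\ref{sec:logconcave} we combine this formula with the theorems of Bloch-Gieseker and Ross-Toma on ample bundles, and we work out the consequences for dessins, maps and simple Hurwitz numbers.

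\section{Hurwitz spaces and their degenerations}\label{sec:hurwitz}

\subsection{The Hurwitz polynomial of a component}

Fix a smooth connected projective complex curve $X$, distinct points $q_1,\dots,q_n\in X$, partitions $\mu^1,\dots,\mu^n$ of $d$, and an integer $m\ge1$. The case $n=0$ is allowed.

\begin{definition}
The \emph{Hurwitz space} is the moduli stack of degree $d$ maps $f\colon C\to X$ from smooth connected projective curves, with profile $\mu^j$ over $q_j$ and with total ramification $m$ over $X\setminus\{q_1,\dots,q_n\}$. We denote by $\cH$ one of its connected components, and by $g$ the genus of $C$.
\end{definition}

We do not require the ramification away from the points $q_j$ to be simple. Recall the standard local description of this space. Let $f\in\cH$, and let $p$ be a point of ramification index $e$ that does not lie over any $q_j$. In suitable coordinates $f$ is given near $p$ by $t=z^e$, and we can deform it to
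\begin{equation}\label{eq:unfolding}
t=z^e+a_2z^{e-2}+\dots+a_e .
\end{equation}
The coefficients $a_2,\dots,a_e$, taken for all such $p$, are coordinates on the base $U_0$ of the universal deformation of $f$ in $\cH$. We take for $U_0$ a small polydisc $|a_l|<\varepsilon^l$. Then $[U_0/\Aut f]$ is a neighborhood of $f$ in $\cH$. Thus $\cH$ is smooth of dimension $m$, hence irreducible, and the coverings with $m$ distinct simple branch points outside the $q_j$ are dense in it.

Fix further distinct points $x_1,\dots,x_r\in X\setminus\{q_1,\dots,q_n\}$.

\begin{definition}
For a vector $k=(k_1,\dots,k_r)$ of non-negative integers with sum $m$, let $\cH(k)$ be the set of coverings $f\in\cH$ that have exactly $d-k_i$ points over $x_i$ for each $i$. Put
\begin{equation}
h_\cH(k)=\sum_{f\in\cH(k)}\frac1{|\Aut f|},\qquad
H_\cH(u)=\sum_k h_\cH(k)\,u_1^{k_1}\cdots u_r^{k_r}.
\end{equation}
\end{definition}

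A covering in $\cH(k)$ is ramified only over the $q_j$ and the $x_i$, so $\cH(k)$ is finite. Moving the points $x_i$ deforms these coverings inside $\cH$. Therefore $h_\cH(k)$ does not depend on the position of the points, and it depends on $k$ only through the multiset of its non-zero entries.

\begin{remark}\label{rem:connected}
For $X=\PP^1$ and a single fixed profile $\mu$, the Hurwitz space is connected~\cite{Klu,Nat}. In this case $H_\cH$ is the polynomial $H_{g,\mu}$ of~\eqref{eq:H}.
\end{remark}

\subsection{A projective model}

Let $\oH$ be the closure of $\cH$ in the stack of stable maps to $X$ without marked points. It is an irreducible proper Deligne-Mumford stack with projective coarse space, and it contains $\cH$ as an open substack. It admits a finite surjective map from an irreducible projective variety~\cite[Th\'eor\`eme~16.6]{LMB}. We extend the function field of this variety so that the fibers of the generic covering over $x_1,\dots,x_r$ split, and then we resolve the singularities.

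The result is a smooth irreducible projective variety $Y$ of dimension $m$, with a generically finite map $Y\to\oH$. It carries a family of curves $\pi\colon\cC\to Y$ and a map $\phi\colon\cC\to X$. We write $f_y\colon C_y\to X$ for the stable map over $y\in Y$. There is a dense Zariski open set $Y^\circ\subset Y$ over which $f_y\in\cH$ and $\phi^{-1}(x_i)$ is a disjoint union of $d$ sections
\[
p_{i,1},\dots,p_{i,d}\colon Y^\circ\to\cC ,\qquad i=1,\dots,r.
\]
We are free to shrink $Y^\circ$ and to replace $Y$ by a smooth projective modification.

\begin{notation}
We denote by $\delta$ the degree of $Y\to\oH$. That is, $Y\times_{\oH}U_0\to U_0$ has degree $\delta$ for every chart $U_0$ as above.
\end{notation}

\subsection{Blocks}\label{sec:blocks}

Fix $y\in Y$ and $x\in X$. Choose a closed disc $\Delta$ centered at $x$, so small that $\Delta\setminus\{x\}$ contains no $q_j$ and $f_y$ is \'etale over it. Let $y'$ vary in a small connected neighborhood $N$ of $y$. Then $f_{y'}$ is \'etale over $\partial\Delta$, and the bordered curve $f_{y'}^{-1}(\Delta)$ is obtained topologically from $f_y^{-1}(\Delta)$ by smoothing some nodes. So its connected components, which we call \emph{pieces}, are in bijection with the connected components of $f_y^{-1}(x)$. Every piece has positive degree over $\Delta$, because $C_y$ is connected and $f_y$ is not constant.

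Now let $x=x_i$. Since $N\cap Y^\circ$ is connected, each section $p_{i,a}$ stays in the same piece as $y'$ varies in $N\cap Y^\circ$.

\begin{definition}
The \emph{blocks of $y$ at $x_i$} are the subsets $B\subset\{1,\dots,d\}$ formed by the labels of the sections that lie in one piece.
\end{definition}

The piece with block $B$ has degree $|B|$. The next lemma is the only control that we need over the coverings at the boundary of $\oH$.

\begin{lemma}\label{lem:blocks}
Suppose that $y\in Y$ has $d-k_i$ blocks at $x_i$, for $i=1,\dots,r$. Then $k_1+\dots+k_r\le m$. If equality holds, then $C_y$ is smooth and $f_y\in\cH(k)$.
\end{lemma}

\begin{proof}
Choose disjoint discs $\Delta_i$ around the points $x_i$ as above, and let $y'\in Y^\circ$ be close to $y$. The piece with block $B$ is a connected surface with boundary, so its Euler characteristic $\chi$ is at most $1$. By the Riemann-Hurwitz formula, the total ramification on this piece is $|B|-\chi\ge|B|-1$. Summing over all the blocks at all the points $x_i$ gives $\sum k_i\le m$.

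Suppose that equality holds. Then, for all $y'\in Y^\circ$ close to $y$, the pieces over each $\Delta_i$ are discs, and outside $\bigcup\Delta_i$ the map $f_{y'}$ can be ramified only over the $q_j$. Hence the pieces over a small disc around any point $x\notin\bigcup\Delta_i$ are discs as well. Their degrees are the parts of $\mu^j$ if $x=q_j$, and are equal to $1$ otherwise.

If a piece is a disc, then the corresponding part of $C_y$ is a disc with some trees of rational curves attached. These rational curves are contracted by $f_y$, since they are mapped into a disc. An end component of such a tree would have only one node, contrary to stability. So there are no trees. The corresponding component of the fiber of $f_y$ is a single smooth point, whose ramification index is the degree of the piece.

It follows that $C_y$ is smooth, and that $f_y$ has profile $\mu^j$ over $q_j$, has $d-k_i$ points over $x_i$, and has no other branch points. Thus $f_y$ lies both in the Hurwitz space and in the closure of its component $\cH$. Hence $f_y\in\cH(k)$.
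\end{proof}

\section{Hurwitz polynomials as volumes}\label{sec:volume}

Our goal here is the following formula.

\begin{theorem}\label{th:volume}
There are a smooth irreducible projective variety $W$ of dimension $m+rd$, a nef vector bundle $\cQ$ of rank $rd$ on $W$, and base point free divisor classes $\Xi_1,\dots,\Xi_r$ on $W$, such that
\begin{equation}\label{eq:volume}
H_\cH(u_1,\dots,u_r)=\frac1{\delta\,m!}\int_W c_{rd}(\cQ)\,(u_1\Xi_1+\dots+u_r\Xi_r)^m .
\end{equation}
\end{theorem}

Recall that a vector bundle is \emph{nef} if every quotient line bundle of its pullback to a smooth projective curve has non-negative degree. Pullbacks, quotients and extensions of nef bundles are nef~\cite[Chapter~6]{Laz}.

\subsection{A nef bundle of differentials}

Fix a very ample line bundle $L$ on $X$ of degree at least $3$, and put
\begin{equation}
F=\pi_*(\omega_\pi\otimes\phi^*L).
\end{equation}
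For every $y$ we have $H^1(C_y,\omega\otimes f_y^*L)=H^0(C_y,f_y^*L^{-1})^\vee=0$. Indeed, a section of $f_y^*L^{-1}$ vanishes on the non-contracted components and is constant on the contracted ones, and $C_y$ is connected. So $F$ is a vector bundle on $Y$, and its formation commutes with base change.

\begin{proposition}\label{pr:nef}
The bundle $F$ is nef.
\end{proposition}

\begin{proof}
Let $T\to Y$ be a map from a smooth connected projective curve, and let $M$ be a quotient line bundle of the pullback $F_T$. We must show that $\deg M\ge0$, and for this we may replace $T$ by a finite cover.

Choose a reduced divisor $D\in|L|$ over which one stable map of the family $\cC_T\to T$ is \'etale. Then the general one is also \'etale over $D$. After a finite base change, the preimage of $D$ in the generic fiber consists of $\nu=d\deg L\ge3$ rational points, which we take as marked points. The stack of pointed stable maps is proper. So, after a further base change, we obtain a family of pointed stable maps
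\[
\pi'\colon\cC'\to T,\qquad \phi'\colon\cC'\to X,\qquad \sigma_1,\dots,\sigma_\nu\colon T\to\cC'.
\]
Forgetting the marked points gives a contraction of rational curves $\rho\colon\cC'\to\cC_T$, with $\phi'=\phi\circ\rho$ and $\rho_*\omega_{\pi'}=\omega_\pi$.

The sections $\sigma_j$ are disjoint, lie in the smooth locus of $\pi'$, and are contained in the effective Cartier divisor $\phi'^*D$. Therefore we have a map
\[
F':=\pi'_*\,\omega_{\pi'}(\sigma_1+\dots+\sigma_\nu)\longrightarrow
\pi'_*(\omega_{\pi'}\otimes\phi'^*L)=F_T ,
\]
and it is an isomorphism at the generic point of $T$. Taking residues along the sections gives an exact sequence
\[
0\to\pi'_*\omega_{\pi'}\to F'\to\cO_T^{\,\nu-1}\to0 .
\]
The first term is the pullback of the Hodge bundle on $\oM_{g,\nu}$, which is nef~\cite{Fuj,Kol}. Hence $F'$ is nef. The image of $F'\to M$ is a non-zero subsheaf of $M$ and a quotient line bundle of $F'$, so $\deg M\ge0$.
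\end{proof}

\subsection{Residues}

For each $i$, fix a local coordinate $t_i$ vanishing at $x_i$ and a trivialization of $L$ near $x_i$. For $\eta\in F_y$ we can then regard $\eta/t_i$ as a meromorphic differential near the fiber $f_y^{-1}(x_i)$.

\begin{definition}
For $y\in Y^\circ$ and $\eta\in F_y$, put
\begin{equation}
v_{i,a}(\eta)=\Res_{p_{i,a}(y)}\frac{\eta}{t_i},\qquad a=1,\dots,d .
\end{equation}
\end{definition}

The poles are simple, so the $v_{i,a}$ are algebraic. Together they give the restriction of $\eta$ to the fiber over $x_i$. Since $L(-x_i)$ has positive degree, the map
\[
(v_{i,1},\dots,v_{i,d})\colon F|_{Y^\circ}\to\cO_{Y^\circ}^{\,d}
\]
is surjective. It defines a rational section of the Grassmann bundle of rank $d$ quotients of $F$. We modify $Y$ so that these sections become regular for all $i$.

\begin{definition}
The \emph{residue bundle} $E_i$ is the resulting rank $d$ quotient bundle of $F$ on $Y$. We put $E=E_1\oplus\dots\oplus E_r$.
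\end{definition}

By Proposition~\ref{pr:nef}, the bundle $E$ is nef. Over $Y^\circ$ it is trivialized by the functions $v_{i,a}$. Over the whole preimage of $\cH$ in $Y$, the bundle $E_i$ is the bundle of sections of $\omega\otimes f_y^*L$ on the scheme-theoretic fiber $f_y^{-1}(x_i)$. This is because both are quotient bundles of $F$, and they agree over $Y^\circ$.

An individual residue $v_{i,a}$ may have poles outside $Y^\circ$, but the sum over a block does not.

\begin{lemma}\label{lem:sum}
Let $B$ be a block of $y\in Y$ at $x_i$. Then $\sum_{a\in B}v_{i,a}$ extends to a holomorphic section of $E_i^\vee$ near $y$.
\end{lemma}

\begin{proof}
Integrate $\eta/t_i$ over the boundary of the piece with block $B$, and divide by $2\pi\sqrt{-1}$. This gives a holomorphic section of $F^\vee$ near $y$, because the contour stays in the locus where the stable maps are \'etale. Over $Y^\circ$ this section equals $\sum_{a\in B}v_{i,a}$. So it vanishes on the kernel of $F\to E_i$ over $Y^\circ$, and by continuity everywhere near $y$.
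\end{proof}

\subsection{The variety $W$}

Let $P=\PP(E\oplus\cO)$ be the bundle of lines in $E\oplus\cO$. It compactifies the total space $\Tot(E)$, and it has dimension $m+rd$. The universal quotient bundle
\begin{equation}
\cQ=(E\oplus\cO)/\cO(-1)
\end{equation}
on $P$ has rank $rd$. It is nef, being a quotient of the pullback of a nef bundle. The summand $\cO$ gives a section $s$ of $\cQ$, which vanishes exactly on the zero section $Y\subset\Tot(E)$. On $\Tot(E)$ the bundle $\cQ$ is the pullback of $E$, and $s$ is the tautological section up to sign.

The $v_{i,a}$ are rational functions on $P$, regular on the open set
\[
W^\circ=\Tot(E)|_{Y^\circ}\cong Y^\circ\times\C^{rd}.
\]

\begin{definition}
Let $W\to P$ be a smooth projective modification, which is an isomorphism over $W^\circ$, such that all the $v_{i,a}$ become morphisms $W\to\PP^1$. We keep the notation $\cQ$ and $s$ for the pullbacks to $W$, and we put
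\begin{equation}
\xi_{i,a}=v_{i,a}^*[\mathrm{pt}],\qquad \Xi_i=\xi_{i,1}+\dots+\xi_{i,d}.
\end{equation}
\end{definition}

These classes are base point free. Since $\xi_{i,a}^2=0$, we have
\begin{equation}\label{eq:expand}
\frac1{m!}\Bigl(\sum_iu_i\Xi_i\Bigr)^m=\sum_S\xi_S\,u_1^{|S_1|}\cdots u_r^{|S_r|},
\qquad \xi_S=\prod_{i=1}^r\prod_{a\in S_i}\xi_{i,a}.
\end{equation}
Here $S=(S_1,\dots,S_r)$ runs over the tuples of subsets of $\{1,\dots,d\}$ with $\sum|S_i|=m$.

\subsection{Localization to smooth coverings}

Fix such a tuple $S$, and put $k_i=|S_i|$. The functions $v_{i,a}$ with $a\in S_i$ define a surjective morphism $W\to(\PP^1)^m$. Let
\begin{equation}
\Gamma_S=\{\,v_{i,a}=\gamma_{i,a}\ \text{ for all $i$ and all }a\in S_i\,\}\subset W
\end{equation}
be a general fiber. It is smooth of dimension $rd$, its class is $\xi_S$, and $\Gamma_S\cap W^\circ$ is dense in it. Positive real points are Zariski dense in $(\PP^1)^m$, so we may assume that all $\gamma_{i,a}>0$. The number
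\begin{equation}\label{eq:euler}
\int_Wc_{rd}(\cQ)\,\xi_S=\int_{\Gamma_S}c_{rd}(\cQ)
\end{equation}
is localized on the zeros of $s$ in $\Gamma_S$.

\begin{proposition}\label{pr:support}
Let $w\in\Gamma_S$ be a zero of $s$, and let $y$ be its image in $Y$. Then $f_y\in\cH(k)$, and every block of $y$ at $x_i$ has exactly one element outside $S_i$.
\end{proposition}

\begin{proof}
Suppose that a block $B$ at $x_i$ is contained in $S_i$. The point $w$ lies over the zero vector of $E_y$. By Lemma~\ref{lem:sum}, the function $\sum_{a\in B}v_{i,a}$ extends holomorphically to a neighborhood of $w$ and vanishes at $w$. But on the dense subset $\Gamma_S\cap W^\circ$ of $\Gamma_S$ it equals the constant $\sum_{a\in B}\gamma_{i,a}>0$. This is a contradiction.

So every block at $x_i$ has an element outside $S_i$, and there are at most $d-k_i$ blocks. Since $\sum k_i=m$, Lemma~\ref{lem:blocks} shows that there are exactly $d-k_i$ blocks for each $i$, and that $f_y\in\cH(k)$. Both claims follow.
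\end{proof}

Thus~\eqref{eq:euler} is a finite sum $\sum_{f\in\cH(k)}I(S,f)$, where $I(S,f)$ is the localized Euler number of $s|_{\Gamma_S}$ along its zeros lying over $f$, see~\cite[Section~14.1]{Ful}. These zeros need not be isolated. We use two standard properties of the localized Euler number of a section along a compact zero set. It depends only on a neighborhood of that set, and pulling back by a proper holomorphic map of degree $\delta'$ multiplies it by $\delta'$.

\subsection{The local multiplicity}

The computation comes down to the following elementary count. A version of it gives the degree of the isoresidual fibration in genus zero, cf.~\cite{GT}.

\begin{lemma}\label{lem:bezout}
Let $B$ be a finite set, let $b\in B$, and fix numbers $v_a>0$ for $a\in B\setminus\{b\}$. Consider the space of dimension $|B|$ with coordinates $v_b$ and $(z_a)_{a\in B}$, subject to $\sum z_a=0$. The $|B|$ coefficients of the polynomial
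\begin{equation}\label{eq:R}
R_B(z)=\sum_{a\in B}v_a\prod_{a'\in B\setminus\{a\}}(z-z_{a'})
\end{equation}
have a single common zero on this space. It is given by $z_a=0$ for all $a$ and $v_b=-\sum_{a\ne b}v_a$, and its multiplicity is $(|B|-1)!$.
\end{lemma}

\begin{proof}
The leading coefficient is $\sum_{a\in B}v_a$, and we use it to eliminate $v_b$. The other coefficients become forms of degrees $1,2,\dots,|B|-1$ in $|B|-1$ independent variables $z_a$. If they all vanish, then $\sum_av_a/(z-z_a)=0$. So the sum of the $v_a$ over each group of coinciding points $z_a$ is zero. By positivity, every group contains $b$. Hence all the $z_a$ coincide, and they are equal to $0$. The multiplicity is now the product of the degrees, by B\'ezout's theorem.
\end{proof}

\begin{proposition}\label{pr:local}
For every $f\in\cH(k)$ we have
\begin{equation}
\sum_{S\colon|S_i|=k_i}I(S,f)=\frac{\delta}{|\Aut f|}.
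\end{equation}
\end{proposition}

\begin{proof}
Let $U_0$ be the chart~\eqref{eq:unfolding} at $f$, written in the coordinates $t_i$. We include the unramified points over the $x_i$, with $e=1$. The manifold $Y\times_{\oH}U_0$ is an unramified covering of degree $|\Aut f|$ of a neighborhood of the preimage of $f$ in $Y$. Let $N$ be one of its connected components. The map $N\to U_0$ is proper and generically finite. Its degrees $\delta_N$, taken over all the components, add up to $\delta$. Let $I(S,N)$ be the localized Euler number obtained by pulling $W$, $\Gamma_S$ and $s$ back to $N$. Then $|\Aut f|\,I(S,f)=\sum_NI(S,N)$, so it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_SI(S,N)=\delta_N .
\end{equation}

We first express all the data on $N$ through the roots of the polynomials~\eqref{eq:unfolding}. The preimage $N^\circ\subset N$ of $Y^\circ$ is connected. So each section $p_{i,a}$ stays near one point of $f^{-1}(x_i)$, and this splits the labels at $x_i$ into sets $B$, one for each such point. These sets are the blocks of every point of $N$ lying over $f$. Below, a product or a sum over $B$ runs over all the blocks at all the points $x_i$, and we omit the index $i$.

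The coordinate $z_a$ of the section with label $a\in B$ is a bounded holomorphic function on $N^\circ$, so it extends to $N$. The polynomial~\eqref{eq:unfolding} is then $\prod_{a\in B}(z-z_a)$. We obtain a factorization $N\to U\to U_0$, where
\[
U\subset\prod_B\Bigl\{(z_a)_{a\in B}\Bigm|\sum z_a=0\Bigr\}
\]
is the preimage of $U_0$. It is a star-shaped neighborhood of the origin. The map $U\to U_0$ has degree $\prod_B|B|!$, so $N\to U$ is proper of degree $\delta_N/\prod_B|B|!$.

On $N$ the bundle $E$ is the pullback of the trivial bundle $E_U$ on $U$ formed by the tuples of principal parts
\[
\frac{R_B(z)\,dz}{\prod_{a\in B}(z-z_a)},\qquad\deg R_B<|B| .
\]
Where the roots are distinct, $R_B$ is expressed through the residues by~\eqref{eq:R}.

By Proposition~\ref{pr:support}, we have $I(S,N)=0$ unless every block $B$ has exactly one element $b$ outside the corresponding set $S_i$. There are $\prod_B|B|$ such tuples $S$. Fix one of them. Setting $v_a=\gamma_a$ for $a\ne b$ in~\eqref{eq:R}, and leaving $v_b$ free, defines a map
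\begin{equation}\label{eq:embedding}
U\times\prod_B\C\longrightarrow\Tot(E_U).
\end{equation}
It is a closed embedding, because $v_b$ is recovered from the leading coefficient of $R_B$. Denote its image by $\Gamma_U$. By Lemma~\ref{lem:bezout}, the tautological section of $E_U$ has a single zero on $\Gamma_U$, of multiplicity $\prod_B(|B|-1)!$.

Let $\Gamma_N$ be the part of the pullback of $\Gamma_S$ that lies over $\Tot(E)|_N$. The map $\Gamma_N\to\Tot(E_U)$ is proper, because $W\to P$ and $N\to U$ are proper. Over $N^\circ$ we have $\Gamma_N=N\times_U\Gamma_U$, and this part is dense in $\Gamma_N$. So $\Gamma_N$ maps properly onto $\Gamma_U$, with degree $\delta_N/\prod_B|B|!$. Up to sign, $s$ is the pullback of the tautological section. Therefore
\begin{equation}
I(S,N)=\delta_N\prod_B\frac{(|B|-1)!}{|B|!}=\frac{\delta_N}{\prod_B|B|}.
\end{equation}
Summing over the $\prod_B|B|$ tuples $S$ gives~\eqref{eq:goal}.
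\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:volume}]
By~\eqref{eq:expand} and Proposition~\ref{pr:support}, the coefficient of $u_1^{k_1}\cdots u_r^{k_r}$ on the right hand side of~\eqref{eq:volume} is
\[
\frac1\delta\sum_{f\in\cH(k)}\ \sum_{S\colon|S_i|=k_i}I(S,f).
\]
By Proposition~\ref{pr:local}, this equals $h_\cH(k)$.
\end{proof}

\begin{remark}
In the group algebra of the symmetric group, the point $x_i$ is accounted for by the factor $\prod_a(1+u_iJ_a)$, where the $J_a$ are the Jucys-Murphy elements. On $W$ it is accounted for by $\exp(u_i\Xi_i)=\prod_a(1+u_i\xi_{i,a})$. So the residues provide nef substitutes for the Jucys-Murphy elements in their elementary symmetric functions. This does not extend to other symmetric functions, since $\xi_{i,a}^2=0$.
\end{remark}

\section{Proof of log-concavity}\label{sec:logconcave}

We can now establish the main result.

\begin{theorem}\label{th:main}
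Let $\cH$ be any connected component of a Hurwitz space, over any base curve and with any number of fixed profiles. Then $H_\cH(u_1,\dots,u_r)$ is Lorentzian for every $r$. In particular, $H_{g,\mu}(u_1,\dots,u_r)$ is Lorentzian for all $g$, $\mu$ and $r$.
\end{theorem}

\subsection{Lorentzian polynomials}

The following definitions and facts are taken from~\cite{BH}. A set $J\subset\mathbb Z_{\ge0}^r$ is \emph{M-convex} if, whenever $k,k'\in J$ and $k_i>k'_i$, there is an index $j$ with $k_j<k'_j$ and $k-e_i+e_j\in J$. The set of all vectors with a given sum is M-convex.

\begin{definition}
A homogeneous polynomial of degree $m$ with non-negative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $m-2$ is a quadratic form with at most one positive eigenvalue.
\end{definition}

For $m\le1$ only the non-negativity is a condition. Lorentzian polynomials of a given degree form a closed set~\cite[Theorem~2.25]{BH}. They remain Lorentzian under linear substitutions with non-negative coefficients~\cite[Theorem~2.10]{BH}. The logarithm of a non-zero Lorentzian polynomial is concave on the positive orthant~\cite[Theorem~2.30]{BH}.

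\subsection{Hodge-Riemann relations}

For a vector bundle $V$ and a real divisor class $\theta$, the twisted bundle $V\langle\theta\rangle$ has the Chern roots of $V$ shifted by $\theta$. If $V$ is nef and $\theta$ is ample, then $V\langle\theta\rangle$ is ample. We need the following two results.

\begin{theorem}[Bloch-Gieseker, Ross-Toma]\label{th:HR}
Let $V$ be an ample $\R$-twisted vector bundle on a smooth irreducible projective variety $W$.
\begin{enumerate}
\item If $V$ has rank $\dim W$, then $\int_Wc_{\rm top}(V)>0$, see \cite{BG} and \cite[Corollary~8.2.2]{Laz}.
\item If $V$ has rank $\dim W-2$, then the form $\int_Wc_{\rm top}(V)\,\alpha\,\beta$ on $H^{1,1}(W,\R)$ is non-degenerate and has exactly one positive eigenvalue, see \cite[Proposition~3.1]{RT}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $m\ge2$. Take $W$, $\cQ$ and $\Xi_i$ from Theorem~\ref{th:volume}, and let $A$ be an ample class on $W$. For $\varepsilon>0$ put
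\[
H_\varepsilon(u)=\frac1{\delta\,m!}\int_Wc_{\rm top}(\cQ\langle\varepsilon A\rangle)
\Bigl(\sum_iu_i(\Xi_i+\varepsilon A)\Bigr)^m .
\]
For a multi-index $\kappa$ with $|\kappa|\le m$, the bundle $V_\kappa=\cQ\oplus\bigoplus_i\cO(\Xi_i)^{\oplus\kappa_i}$ is nef of rank $rd+|\kappa|$, and
\[
\partial^\kappa H_\varepsilon(u)=\frac1{\delta\,(m-|\kappa|)!}\int_Wc_{\rm top}(V_\kappa\langle\varepsilon A\rangle)
\Bigl(\sum_iu_i(\Xi_i+\varepsilon A)\Bigr)^{m-|\kappa|}.
\]
For $|\kappa|=m$, the first part of Theorem~\ref{th:HR} shows that all the coefficients of $H_\varepsilon$ are positive. So its support is M-convex. For $|\kappa|=m-2$, the second part shows that $\partial^\kappa H_\varepsilon$ is the pullback, under a linear map, of a quadratic form with one positive eigenvalue. So it has at most one positive eigenvalue.

Thus $H_\varepsilon$ is Lorentzian. By Theorem~\ref{th:volume} it tends to $H_\cH$ as $\varepsilon\to0$, so $H_\cH$ is Lorentzian too. The statement about $H_{g,\mu}$ follows from Remark~\ref{rem:connected}.
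\end{proof}

\begin{corollary}\label{cor:ineq}
The function $\log H_\cH$ is concave on $\R_{>0}^r$. If $i\ne j$ and $k_i,k_j\ge1$, then
\begin{equation}\label{eq:ineq}
h_\cH(k)^2\ \ge\ \Bigl(1+\frac1{k_i}\Bigr)\Bigl(1+\frac1{k_j}\Bigr)\,
h_\cH(k+e_i-e_j)\,h_\cH(k-e_i+e_j).
\end{equation}
\end{corollary}

\begin{proof}
The first claim holds for every non-zero Lorentzian polynomial. For the second, put $\tilde h(k)=k_1!\cdots k_r!\,h_\cH(k)$. The Hessian of $\partial^{k-e_i-e_j}H_\cH$ has the principal submatrix
\[
\begin{pmatrix}\tilde h(k+e_i-e_j)&\tilde h(k)\\ \tilde h(k)&\tilde h(k-e_i+e_j)\end{pmatrix}.
\]
This matrix has non-negative entries and at most one positive eigenvalue. So its determinant is non-positive, which is~\eqref{eq:ineq}.
\end{proof}

\begin{remark}
The irreducibility of $W$ is essential in Theorem~\ref{th:HR}, and a sum of Lorentzian polynomials need not be Lorentzian. When the Hurwitz space is disconnected, Theorem~\ref{th:main} applies to each component separately, and we make no claim about the sum.
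\end{remark}

\subsection{Dessins d'enfant and maps}

Let $D_{g,\mu}(b,w)$ be the number of connected bicolored maps of genus $g$ with $b$ black vertices, $w$ white vertices, and faces of degrees $2\mu_1,2\mu_2,\dots$, each counted with the weight $1/|\Aut|$. Here $b+w=d+2-2g-\ell(\mu)$, and $D_{g,\mu}(b,w)=h_{g,\mu}(d-b,d-w)$. Up to a constant factor, $\sum_bD_{g,\mu}(b,w)\,t^b$ is the dessin polynomial of~\cite{CDM}.

\begin{corollary}
For all $g$ and $\mu$, the coefficients of the dessin polynomial have no internal zeros and are log-concave. More precisely, for $b,w<d$,
\begin{equation}
D_{g,\mu}(b,w)^2\ge\Bigl(1+\frac1{d-b}\Bigr)\Bigl(1+\frac1{d-w}\Bigr)
D_{g,\mu}(b-1,w+1)\,D_{g,\mu}(b+1,w-1).
\end{equation}
\end{corollary}

\begin{proof}
This is~\eqref{eq:ineq} for $r=2$. In two variables, M-convexity of the support means that there are no internal zeros.
\end{proof}

Let $M_g(v,f)$ be the number of rooted maps on the closed oriented surface of genus $g$ with $v$ vertices and $f$ faces. Such a map has $e=v+f+2g-2$ edges.

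\begin{corollary}
For every $g$, and for $v,f<2e$,
\begin{equation}
M_g(v,f)^2\ge\Bigl(1+\frac1{2e-v}\Bigr)\Bigl(1+\frac1{2e-f}\Bigr)M_g(v-1,f+1)\,M_g(v+1,f-1).
\end{equation}
\end{corollary}

\begin{proof}
A map with labeled half-edges is a transitive pair of permutations of $2e$ elements, with $v$ and $f$ cycles, whose product is an involution without fixed points. Hence $M_g(v,f)=2e\cdot h_{g,(2^e)}(2e-v,2e-f)$, and we apply~\eqref{eq:ineq}.
\end{proof}

\subsection{Simple Hurwitz numbers}

Fix $g$ and $d$. For $1\le\ell\le d$ put
\begin{equation}
A_\ell=\sum_{|\nu|=d,\ \ell(\nu)=\ell}\frac{h^\circ_{g,\nu}}{|\Aut\nu|}.
\end{equation}
This is the weighted number of degree $d$ meromorphic functions on genus $g$ curves with exactly $\ell$ distinct poles and with prescribed simple finite critical values.

\begin{corollary}\label{cor:simple}
The sequence $(d-\ell)!\,A_\ell$ is log-concave in $\ell$.
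\end{corollary}

\begin{proof}
Take $\mu=(1^d)$, so that $m=2g-2+2d$ and $A_{d-k}=h_{g,\mu}(k,1,\dots,1)$. The polynomial $H_{g,\mu}(u,w/N,\dots,w/N)$, with $N$ equal arguments, is Lorentzian in $u,w$. As $N\to\infty$ it tends to
\[
\sum_{k=0}^{d-1}A_{d-k}\,\frac{u^kw^{m-k}}{(m-k)!}.
\]
So this limit is Lorentzian. As in the proof of Corollary~\ref{cor:ineq}, its coefficients multiplied by $k!\,(m-k)!$ form a log-concave sequence.
\end{proof}

Through the ELSV formula~\eqref{eq:ELSV}, Corollary~\ref{cor:simple} gives, for each $d$, a quadratic inequality between the linear Hodge integrals on $\oM_{g,\ell-1}$, $\oM_{g,\ell}$ and $\oM_{g,\ell+1}$.

\subsection{Existence of coverings in a given component}

The condition on the support in Theorem~\ref{th:main} restricts the ways in which branch points can collide inside $\cH$ without making the curve singular.

\begin{corollary}
For every component $\cH$ there is a partition $\lambda$ of $m$ with the following property: $\cH(k)$ is non-empty if and only if the decreasing rearrangement of $k$ is at most $\lambda$ in the dominance order.
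\end{corollary}

\begin{proof}
It is enough to take $r=m$. The support $J$ of $H_\cH$ is M-convex, is invariant under permutations, and contains $(1,\dots,1)$. For a non-empty M-convex set, the function $\varrho(K)=\max_{k\in J}\sum_{i\in K}k_i$ is submodular, and $J$ consists of all integer vectors with sum $m$ that satisfy $\sum_{i\in K}k_i\le\varrho(K)$ for every subset $K$, see~\cite[Chapter~4]{Mur}. By symmetry, $\varrho(K)=\lambda_1+\dots+\lambda_{|K|}$ for some non-negative integers $\lambda_j$. Submodularity gives $\lambda_1\ge\lambda_2\ge\dots$, and the inequalities that define $J$ are those of the dominance order.
\end{proof}

\end{document}
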